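\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\numberwithin{equation}{section}

\newtheorem{define}{Definition}[section]
\newtheorem{Thm}[define]{Theorem}
\newtheorem{Prop}[define]{Proposition}
\newtheorem{lemm}[define]{Lemma}
\newtheorem{coro}[define]{Corollary}
\newtheorem{rem}[define]{Remark}
\newtheorem{example}{Example}

\newcommand{\h}{\mathfrak{H}}
\newcommand{\K}{\mathfrak{K}}
\newcommand{\Cone}{\mathfrak{P}}
\newcommand{\He}{H_{\mathrm{ext}}}
\newcommand{\ex}{\mathrm{e}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Sq}{\operatorname{Sq}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ve}{\varepsilon}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\title{\textsf{Quantum Griffiths inequalities from sums of squares}}
\author{Claude}
\date{Autonomous unpublished manuscript}

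\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Miyao's quantum Griffiths inequalities, both in
abstract form and for the quantum Ising, quantum rotor, Bose--Hubbard and
Hubbard models. All of them follow from one elementary lemma on matrices,
which writes a trace as a sum of squares. For each model it remains only to
name a basis and check a few identities. For the Hubbard model, the second
inequality is the first one on two copies of the graph.
\end{abstract}

\section{Introduction}

Consider classical spins $\sigma_x=\pm1$ on a finite set $\Lambda$, with energy
$-\sum_{x,y}J_{xy}\sigma_x\sigma_y$ and $J_{xy}\ge0$. Put
$\sigma_A=\prod_{x\in A}\sigma_x$. The inequalities of Griffiths
\cite{Griffiths}, in the form due to Kelly and Sherman \cite{KS}, are
\begin{itemize}
\item the first inequality, $\la\sigma_A\ra_\beta\ge0$;
\item the second inequality,
$\la\sigma_A\sigma_B\ra_\beta\ge\la\sigma_A\ra_\beta\la\sigma_B\ra_\beta$.
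\end{itemize}
Ginibre \cite{Ginibre} treated the second as an inequality of the first kind
for two independent copies of the system, and so extended it to plane rotors.
Quantum versions were obtained by reduction to classical systems
\cite{Gallavotti,DLP,KP}. For spin $\frac12$, Benassi, Lees and Ueltschi
\cite{BLU} gave a simpler, direct proof.

Miyao \cite{Miyao} (see also \cite{Miyao0}) proved the inequalities for
time-ordered products of any length in the quantum Ising, quantum rotor,
Bose--Hubbard and Hubbard models. For the last two we know of no other proof of
his second inequalities. He works with two complementary theories: operators
preserving a self-dual cone, and reflection positivity on the
Hilbert--Schmidt class. We reprove his abstract first and second inequalities
and those for all four models, at positive and zero temperature. The argument
is simpler in two respects.
\begin{itemize}
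\item[(a)] One definition and one lemma replace both theories. The lemma is
proved by three identities.
\item[(b)] Most of the computation in the doubled systems disappears. For the
Hubbard model we never transform the doubled Hamiltonian, since it is already
a Hubbard Hamiltonian. For bosons, one identity shows the sign of the quartic
term. For the Ising model, an entrywise comparison replaces the polynomial
expansions of \cite{Miyao,BLU}. For rotors, we only relabel the plane waves.
\end{itemize}

Several ingredients are borrowed. The identity
$\Tr(K\otimes\overline K)=|\Tr K|^2$ is the basis of quantum reflection
positivity \cite{DLS,FILS}. Our cone is the familiar cone of completely positive
maps \cite{Choi}, and our Hamiltonians are modeled on the generators of
\cite{Lindblad}. The Ising basis is that of \cite{BLU}. The rotor labels are
Ginibre's half-angle substitution in Fourier space. The boson modes, including
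their phase, are those of \cite{Miyao}. Lemma \ref{Lieb} is Lieb's spin
reflection \cite{Lieb}. No correlation inequality from these works is assumed.

Section \ref{General} contains the general argument. Sections
\ref{Ising}--\ref{Hubbard} treat the four models, and Section \ref{Remarks}
comments on the result. Appendix \ref{App} supplies the standard domain
argument for unbounded operators. Theorem numbers in \cite{Miyao} refer to the
arXiv text.

\section{General theory}\label{General}

\subsection{First inequality}

Let $H$ be a self-adjoint operator on a Hilbert space $\K$, with
$Z_\beta=\Tr\ex^{-\beta H}<\infty$ for all $\beta>0$. For
$0\le s_1\le\dots\le s_n\le\beta$, set
\begin{equation}\label{corr}
\la A_1(s_1)\cdots A_n(s_n)\ra_\beta
=Z_\beta^{-1}\Tr\big[\ex^{-s_1H}A_1\ex^{-(s_2-s_1)H}A_2\cdots
A_n\ex^{-(\beta-s_n)H}\big].
\end{equation}
We call a set of operators a {\it Griffiths family} for $H$ if (\ref{corr}) is
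nonnegative for every $n$, every $\beta$, all such times, and all $A_j$ in the
set. Since times may coincide, products and nonnegative linear combinations of
members can always be added to a Griffiths family.

Let $I$ be a finite or countable set with an equivalence relation $\sim$. A
{\it labeling} of $\K$ is an orthonormal basis
$\{|p,q\ra : p,q\in I,\ p\sim q\}$. It embeds $\K$ in
$\ell^2(I)\otimes\ell^2(I)$. We identify operators with their matrices, and read
a tensor product of matrices as its compression to $\K$. A bar denotes
entrywise complex conjugation.

\begin{define}{\rm
The {\it square} of a matrix $K$ indexed by $I$ is $\Sq(K)=K\otimes\overline K$,
that is,
\[
\la p,q|\Sq(K)|p',q'\ra=K_{pp'}\overline{K_{qq'}}.
\]
We write $A\succeq0$ if $A$ is an entrywise limit of finite sums of squares. We
call $H$ {\it attractive} if
\[
H=T\otimes1+1\otimes\overline T-V
\]
for some matrix $T$ and some $V\succeq0$. $\diamondsuit$}
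\end{define}

\begin{example}\label{diag}{\rm
Any orthonormal basis is a labeling, with $\sim$ taken to be equality. Then
$\Sq(K)$ has entries $|K_{pp'}|^2$, so $A\succeq0$ means that the entries of $A$
are nonnegative. If the off-diagonal entries of $H$ are nonpositive, then $H$ is
attractive: take $T$ to be half its diagonal. $\diamondsuit$}
\end{example}

\begin{lemm}\label{Key}
Let $I$ be finite.
\begin{itemize}
\item[{\rm (i)}] If $A\succeq0$ and $B\succeq0$, then $AB\succeq0$.
\item[{\rm (ii)}] If $A\succeq0$, then $\Tr A\ge0$.
\item[{\rm (iii)}] If $H$ is attractive, then $\ex^{-tH}\succeq0$ for all
$t\ge0$.
\end{itemize}
\end{lemm}
{\it Proof.} Let $P_r$ be the projections of $\ell^2(I)$ onto the equivalence
classes. The projection onto $\K$ is $\sum_rP_r\otimes P_r$, so
\[
\Sq(K)\Sq(L)=\sum_r\Sq(KP_rL),\qquad \Tr\Sq(K)=\sum_r|\Tr P_rK|^2 .
\]
This gives (i) and (ii). For $\epsilon\ge0$ we have
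\[
1-\epsilon H+\epsilon^2\Sq(T)=\Sq(1-\epsilon T)+\epsilon V\succeq0 .
\]
Put $\epsilon=t/m$, take the $m$-th power, and let $m\to\infty$ to get (iii).
$\Box$

\begin{Thm}\label{Main}
If $\ex^{-tH}\succeq0$ for all $t\ge0$, then the bounded operators $A\succeq0$
form a Griffiths family for $H$.
\end{Thm}
{\it Proof.} For finite $I$, apply Lemma \ref{Key} to (\ref{corr}). In general,
for finite $F\subset I$, let $P_F$ project onto the span of the $|p,q\ra$ with
$p,q\in F$. Compression by $P_F$ takes squares to squares. Hence the trace in
(\ref{corr}) is nonnegative when each factor $B$ is replaced by $P_FBP_F$. Now let
$F\uparrow I$. The traces converge because $P_F\to1$ strongly, all factors are
bounded, and at least one is trace class. $\Box$
\medskip

In finite dimension it is therefore enough to find a labeling in which
\begin{center}
{\it $H$ is attractive and each observable is $\succeq0$.}
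\end{center}
By Proposition \ref{Cutoff}, this is also enough for rotors and bosons, where the
observables may be unbounded polynomials. In Sections
\ref{Ising}--\ref{Hubbard} we check only these two conditions.

\begin{rem}\label{Ground}{\rm
If $H$ has a unique ground state $\psi$, with energy $E$, then
$\ex^{-\beta(H-E)}\to|\psi\ra\la\psi|$ in trace norm. So (\ref{corr}) tends, as
$\beta\to\infty$, to
\begin{equation}\label{gs}
\ex^{(s_n-s_1)E}\big\la\psi\big|A_1\ex^{-(s_2-s_1)H}A_2\cdots
\ex^{-(s_n-s_{n-1})H}A_n\psi\big\ra .
\end{equation}
Every inequality below then holds at $\beta=\infty$ as well. $\diamondsuit$}
\end{rem}

When all elements of $I$ are equivalent, Theorem \ref{Main} is the reflection
positivity theorem \cite[Theorem 3.11]{Miyao}. The cone theorems
\cite[Theorems 2.7 and 2.8]{Miyao} are the next corollary. Recall that a cone
$\Cone$ is self-dual if $\Cone=\{x:\la x|y\ra\ge0\text{ for all }y\in\Cone\}$.

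\begin{coro}\label{Cones}
Let $\ex^{-tH}$, $t\ge0$, and the bounded operators $A_j$ map a self-dual cone
$\Cone$ into itself. If $\Cone$ contains an orthonormal basis, then
{\rm(\ref{corr})} is nonnegative. If instead $H$ has a unique ground state, then
{\rm(\ref{gs})} is nonnegative.
\end{coro}
{\it Proof.} In the first case all these operators have nonnegative entries, and
Example \ref{diag} applies. For the second, a vector orthogonal to $\Cone$ lies in
$\Cone$, hence is zero. So some $x\in\Cone$ is not orthogonal to $\psi$, and
$\lim_{t\to\infty}\ex^{-t(H-E)}x$ is a nonzero multiple of $\psi$ in $\Cone$. Thus
(\ref{gs}) is an inner product of two vectors of $\Cone$. $\Box$

\subsection{Second inequality}

For a system $(\h,H)$, let $\He=H\otimes1+1\otimes H$ on $\h\otimes\h$, and let
$\la\!\la\cdot\ra\!\ra_\beta$ be the corresponding average (\ref{corr}). On the
doubled space we abbreviate $X\otimes1$ to $X$ and $1\otimes X$ to $X'$. A
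{\it second Griffiths inequality} says that certain operators form a Griffiths
family for $\He$. The reason for the name is the identity
\[
\la\!\la(A-A')(s)\,(B-B')(t)\ra\!\ra_\beta
=2\la A(s)B(t)\ra_\beta-2\la A\ra_\beta\la B\ra_\beta .
\]

More generally, let $X_j=A_j\otimes B_j+\ve_jB_j\otimes A_j$ with $\ve_j=\pm1$.
For $Y\subseteq\{1,\dots,n\}$, let $C_Y$ be the ordered product whose $j$-th
factor is $A_j(s_j)$ if $j\in Y$ and $B_j(s_j)$ otherwise. Expanding gives
\begin{equation}\label{expand}
\la\!\la X_1(s_1)\cdots X_n(s_n)\ra\!\ra_\beta
=\sum_Y\Big(\prod_{j\in Y}\ve_j\Big)\la C_Y\ra_\beta\la C_{Y^c}\ra_\beta .
\end{equation}
Suppose that $U^*\ex^{-t\He}U$ and the bounded operators $U^*X_jU$ preserve a
self-dual cone $\Cone$, for some unitary $U$. Apply Corollary \ref{Cones} to $\He$
and $U\Cone$. It shows that (\ref{expand}) is nonnegative if $\Cone$ contains an
orthonormal basis, and at $\beta=\infty$ if $H$ has a unique ground state. This is
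the abstract second inequality \cite[Theorems 2.15 and 2.17]{Miyao}. Theorem 2.9
there follows in the same way, with $X_1=A\otimes C$ and
$X_2=B\otimes D-D\otimes B$.

\section{Quantum Ising model}\label{Ising}

\subsection{Results}

From now on $\Lambda$ is a finite set. With $\sigma^{(1)},\sigma^{(3)}$ the Pauli
matrices, consider
\[
H=-\sum_{x,y}J_{xy}\sigma^{(3)}_x\sigma^{(3)}_y-\sum_x\mu_x\sigma^{(3)}_x
-\sum_x\lambda_x\sigma^{(1)}_x
\]
on $\bigotimes_{x\in\Lambda}\mathbb C^2$, where $J_{xy},\mu_x\ge0$ and
$\lambda_x\in\R$. Put $\tau_x=\frac12(1+\sigma^{(1)}_x)$, and write
$\sigma_A^{(3)}$ and $\tau_A$ for products over $x\in A$.

\begin{Thm}\label{ThmIsing}
{\rm (i)} The operators $\sigma^{(3)}_x$ and $\tau_x$ form a Griffiths family for
$H$.

{\rm (ii)} If all $\lambda_x\ge0$, the operators
$\sigma^{(3)}_A\otimes\tau_B\pm\tau_B\otimes\sigma^{(3)}_A$, with
$A,B\subseteq\Lambda$, form a Griffiths family for $\He$.
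\end{Thm}
This contains \cite[Theorems 4.1, 4.2 and 4.5]{Miyao}.

\subsection{Proof of Theorem \ref{ThmIsing}}

Index the spin states by $s\in\Z_2$, so that
$\sigma^{(3)}|s\ra=(-1)^s|s\ra$ and $\sigma^{(1)}|s\ra=|s+1\ra$.

(i) Use the basis $(|0\ra\pm|1\ra)/\sqrt2$ at each site. Then $\sigma^{(3)}_x$ is a
permutation matrix and $\tau_x$ is a diagonal projection. Example \ref{diag}
applies.

(ii) At each doubled site use the Bell basis
$e_{ab}=2^{-1/2}\sum_s(-1)^{as}|s\ra\otimes|s+b\ra$, $a,b\in\Z_2$. Then
\begin{align*}
\sigma^{(3)}e_{ab}&=e_{a+1,b}, & \sigma^{(3)\prime}e_{ab}&=(-1)^be_{a+1,b},\\
\sigma^{(1)\prime}e_{ab}&=e_{a,b+1}, & \sigma^{(1)}e_{ab}&=(-1)^ae_{a,b+1}.
\end{align*}
In the product basis these matrices are real, and entrywise
$|\sigma^{(3)\prime}_x|\le\sigma^{(3)}_x$ and $|\tau_x|\le\tau'_x$. Such bounds can
be multiplied, so
\[
\big|\tau_B\otimes\sigma^{(3)}_A\big|\le\sigma^{(3)}_A\otimes\tau_B
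\quad\text{entrywise}.
\]
Hence the operators in (ii) have nonnegative entries. Up to a constant, $-\He$ is
a nonnegative combination of those with the plus sign. Example \ref{diag}
applies. $\Box$

\section{Quantum rotor model}\label{Rotor}

\subsection{Results}

On $L^2((\R/2\pi\Z)^\Lambda)$, let $n_x=-i\,\partial/\partial\theta_x$ and
\[
H=\sum_x\frac{U_x}2n_x^2-\sum_{x,y}t_{xy}\cos(\theta_x-\theta_y),
\qquad U_x>0,\quad t_{xy}\ge0 .
\]

\begin{Thm}\label{ThmRotor}
{\rm (i)} The weakly closed convex cone generated by the operators
$\ex^{ik\cdot\theta}$, $k\in\Z^\Lambda$, is a Griffiths family for $H$.

{\rm (ii)} The operators $\cos(k\cdot\theta)\pm\cos(k\cdot\theta')$,
$k\in\Z^\Lambda$, together with $n_x^2-n_x'^{\,2}$, $x\in\Lambda$, form a Griffiths
family for $\He$.
\end{Thm}
This contains \cite[Theorems 5.2, 5.3, 5.5 and 5.6]{Miyao}.

\subsection{Proof of Theorem \ref{ThmRotor}}

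(i) In the basis of plane waves, $n_x$ is diagonal and $\ex^{ik\cdot\theta}$ is a
permutation matrix. Example \ref{diag} applies.

(ii) Label the normalized plane wave $\ex^{i(m\cdot\theta+m'\cdot\theta')}$ by
$p=m+m'$ and $q=m-m'$. This is a labeling with $I=\Z^\Lambda$, where $p\sim q$
means $p-q\in2\Z^\Lambda$. On $\ell^2(I)$, let $S^k$ be the shift by $k$ and $\nu_x$
the multiplication by $p_x$. Then $\ex^{ik\cdot\theta}=S^k\otimes S^k$ and
$\ex^{ik\cdot\theta'}=S^k\otimes S^{-k}$, while $n_x+n_x'=\nu_x\otimes1$ and
$n_x-n_x'=1\otimes\nu_x$. Therefore
\begin{align*}
\cos(k\cdot\theta)\pm\cos(k\cdot\theta')&=\tfrac12\Sq(S^k\pm S^{-k}),\\
n_x^2-n_x'^{\,2}&=\Sq(\nu_x),\\
n_x^2+n_x'^{\,2}&=\tfrac12(\nu_x^2\otimes1+1\otimes\nu_x^2).
\end{align*}
The first two lines show that the observables are $\succeq0$. The first and third
show that $\He$ is attractive, with $T=\frac14\sum_xU_x\nu_x^2$. $\Box$

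\begin{rem}{\rm
In \cite[Section 5.3]{Miyao} the doubled space is identified with a full tensor
product in the half-angle variables, which omits the condition $p\sim q$. The
condition is needed: for a single free rotor, $(p,q)=(1,0)$ would have energy
$U/4$, which is not an eigenvalue of $\He$. $\diamondsuit$}
\end{rem}

\section{Bose--Hubbard model}\label{Bose}

\subsection{Results}

Let $a_x$ be the annihilation operators on the bosonic Fock space over
$\ell^2(\Lambda)$, and $n_x=a_x^*a_x$. Consider
\[
H=-\sum_{x,y}t_{xy}a_x^*a_y+\sum_xU_xn_x(n_x-1)-\sum_x\lambda_x(a_x+a_x^*)
-\mu\sum_xn_x ,
\]
with $t_{xy}=t_{yx}\ge0$, $U_x>0$, $\lambda_x\ge0$ and $\mu\in\R$.

\begin{Thm}\label{ThmBose}
{\rm (i)} The operators $a_x$ and $a_x^*$ form a Griffiths family for $H$.

{\rm (ii)} The operators $a_x+a_x'$, $-i(a_x-a_x')$ and their adjoints form a
Griffiths family for $\He$.

{\rm (iii)} Suppose instead that all $U_x=0$ and that $(-t_{xy}-\mu\delta_{xy})$ is
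positive definite. Then the operators $a_x\pm a_x'$ and their adjoints form a
Griffiths family for $\He$.
\end{Thm}
These are \cite[Theorems 6.1, 6.3 and 6.5]{Miyao}. Theorem 6.2 there is the case
of (ii) in which the phases cancel in pairs.

\subsection{Proof of Theorem \ref{ThmBose}}

(i) In the occupation number basis, $n_x$ is diagonal and $a_x,a_x^*$ have
nonnegative entries. Example \ref{diag} applies.

(ii) The modes $u_x=(a_x+a_x')/\sqrt2$ and $v_x=-i(a_x-a_x')/\sqrt2$ are a unitary
mixture of $a_x$ and $a_x'$. Use their occupation number basis. In it
$u_x,v_x$ and their adjoints have nonnegative entries, and
$N_x=n_x+n_x'=u_x^*u_x+v_x^*v_x$ is diagonal. Now
\[
n_x(n_x-1)+n_x'(n_x'-1)=N_x(N_x-1)-2(a_xa_x')^*(a_xa_x'),
\qquad a_xa_x'=\tfrac12(u_x^2+v_x^2).
\]
Thus the repulsion is a diagonal term minus a matrix with nonnegative entries.
The remaining part of $\He$ is
\[
-\sum_{x,y}t_{xy}(u_x^*u_y+v_x^*v_y)-\sqrt2\sum_x\lambda_x(u_x+u_x^*)
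-\mu\sum_xN_x .
\]
So all off-diagonal entries of $\He$ are nonpositive, and Example \ref{diag}
applies.

(iii) The repulsion is absent, and the last display is unchanged when $v_x$ is
replaced by $iv_x$. Use the modes $u_x$ and $iv_x$. $\Box$

\section{Hubbard model}\label{Hubbard}

\subsection{Results}

Let $\Lambda$ be bipartite, with sublattice sign $\eta_x=\pm1$. Let $(t_{xy})$ be
real and symmetric, with $t_{xy}=0$ when $\eta_x=\eta_y$, and let $U\ge0$. On the
fermionic Fock space $\h$ with annihilation operators $c_{x\sigma}$,
$\sigma\in\{\uparrow,\downarrow\}$, consider
\[
H=-\sum_{x,y,\sigma}t_{xy}c_{x\sigma}^*c_{y\sigma}
+U\sum_x\big(n_{x\uparrow}-\tfrac12\big)\big(n_{x\downarrow}-\tfrac12\big),
\qquad n_{x\sigma}=c_{x\sigma}^*c_{x\sigma}.
\]
Put $N_\sigma=\sum_xn_{x\sigma}$, $\gamma_\sigma=(-1)^{N_\sigma}$ and
$\gamma=\gamma_\uparrow\gamma_\downarrow$. For $\ve,\kappa=\pm1$, define
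\begin{gather*}
b_x=\eta_xc_{x\uparrow}^*\gamma_\uparrow c_{x\downarrow},\qquad
\alpha_{x\sigma;\ve}=c_{x\sigma}\otimes1+\ve\,\gamma\otimes c_{x\sigma},\\
D^{\kappa}_{x,\ve}=\eta_x\,\alpha_{x\uparrow;\ve}^*\,
(\gamma_\uparrow\otimes\gamma_\uparrow)\,\alpha_{x\downarrow;\kappa\ve}.
\end{gather*}
The adjoint of $D^\kappa_{x,\ve}$ is
$\eta_x\alpha_{x\uparrow;\ve}(\gamma_\uparrow\otimes\gamma_\uparrow)
\alpha^*_{x\downarrow;\kappa\ve}$.

\begin{Thm}\label{ThmHubbard}
{\rm (i)} The operators $b_x$ and $b_x^*$ form a Griffiths family for $H$.

{\rm (ii)} For each fixed $\kappa$, the operators $D^\kappa_{x,\ve}$, with
$x\in\Lambda$ and $\ve=\pm1$, and their adjoints form a Griffiths family for $\He$.

{\rm (iii)} Suppose that $H$ has a unique ground state $\psi_M$ in the sector
$N_\uparrow=|\Lambda|/2+M$, $N_\downarrow=|\Lambda|/2-M$. Then {\rm (i)} and
{\rm (ii)} hold at $\beta=\infty$ in the states $\psi_M$ and $\psi_M\otimes\psi_M$.
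\end{Thm}
Parts (i) and (ii) are \cite[Theorems 7.1 and 7.2]{Miyao}, without the assumption
that $|\Lambda|$ is even. Part (iii) gives Theorems 7.8 and 7.9, which are stated
there without proof. Its hypothesis holds for $U>0$ on a connected graph with
$|\Lambda|$ even \cite{Lieb}.

\subsection{Proof of Theorem \ref{ThmHubbard}}

We first allow the observable $b_x$ to be spread over several sites. For
$g\in\R^\Lambda$, set
\[
b(g)=\Big(\sum_xg_x\eta_xc_{x\uparrow}^*\Big)\gamma_\uparrow
\Big(\sum_xg_xc_{x\downarrow}\Big).
\]
For $X\subseteq\Lambda$, let $\Pi_{X,k}$ project onto the states with
$\sum_{x\in X}(1-n_{x\uparrow})=\sum_{x\in X}n_{x\downarrow}=k$.

\begin{lemm}\label{Lieb}
The operators $b(g)$, $b(g)^*$ and $\Pi_{X,k}$ form a Griffiths family for $H$.
\end{lemm}
{\it Proof.} Each of the families $\{\eta_xc_{x\uparrow}^*\}$ and
$\{\gamma_\uparrow c_{x\downarrow}\}$ satisfies the canonical anticommutation
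relations, and they generate commuting algebras. Since
$\dim\h=2^{|\Lambda|}\cdot2^{|\Lambda|}$, uniqueness of the irreducible
representation of these relations lets us write
\[
\h=\mathfrak F\otimes\mathfrak F,\qquad
\eta_xc_{x\uparrow}^*=f_x\otimes1,\qquad
\gamma_\uparrow c_{x\downarrow}=1\otimes f_x .
\]
Here the $f_x$ are the annihilation operators on the spinless Fock space
$\mathfrak F$. They are real matrices in the occupation number basis. Take this
basis as $I$, with all elements equivalent. We have
$n_{x\uparrow}=1-f_x^*f_x\otimes1$, and
$c_{x\uparrow}^*c_{y\uparrow}=f_y^*f_x\otimes1$ when $\eta_x\ne\eta_y$. So
\[
H=T\otimes1+1\otimes T-U\sum_x\Sq\big(f_x^*f_x-\tfrac12\big),\qquad
T=-\sum_{x,y}t_{xy}f_x^*f_y ,
\]
and $H$ is attractive. Finally, $b(g)$, $b(g)^*$ and $\Pi_{X,k}$ are the squares of
$\sum_xg_xf_x$, of its adjoint, and of the projection onto
$\sum_{x\in X}f_x^*f_x=k$. $\Box$
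\medskip

(i) This is the lemma, since $b_x=b(\delta_x)$.

(ii) Let $\Lambda'$ be a disjoint copy of $\Lambda$, with the same signs and
hopping. The operators $c_{x\sigma}\otimes1$ and $\gamma\otimes c_{x\sigma}$ are
annihilation operators for the sites $x$ and $x'$ of the bipartite graph
$\Lambda\sqcup\Lambda'$. The Hubbard Hamiltonian of this graph is $\He$, and its
up-spin parity is $\gamma_\uparrow\otimes\gamma_\uparrow$. Moreover
\[
D^{+1}_{x,\ve}=b(\delta_x+\ve\delta_{x'}).
\]
So the case $\kappa=1$ is the lemma for $\Lambda\sqcup\Lambda'$. Conjugation by
$1\otimes\gamma_\downarrow$ fixes $\He$ and turns $D^{+1}_{x,\ve}$ into
$D^{-1}_{x,\ve}$, which gives $\kappa=-1$.

(iii) Let $k=|\Lambda|/2-M$. The projection onto the sector is $\Pi_{\Lambda,k}$,
and for the doubled system it is $\Pi_{\Lambda,k}\Pi_{\Lambda',k}$. Each commutes
with its Hamiltonian, and the latter commutes with $1\otimes\gamma_\downarrow$. By
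the lemma we may include the projection as a last factor in (i) and (ii). Divide
by its thermal expectation and let $\beta\to\infty$. $\Box$

\section{Concluding remarks}\label{Remarks}

The four models differ only in the equivalence relation. It is equality for the
doubled Ising and Bose--Hubbard models, congruence modulo $2$ for the doubled
rotors, and the full relation for the Hubbard model. The two theories of
\cite{Miyao} are the two extreme cases, and the rotors lie between them.

We have proved the first and second inequalities themselves. The further
corollaries and monotonicity statements of \cite{Miyao} are not rederived here.

\appendix
\section{Unbounded operators}\label{App}

By a polynomial we mean a polynomial in $n_x,\ex^{\pm i\theta_x}$ for rotors, or
in $a_x,a_x^*$ for bosons, together with their primed copies in a doubled system.

\begin{Prop}\label{Cutoff}
Let $H$ be a single or doubled Hamiltonian from Section \ref{Rotor} or
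\ref{Bose}, with the labeling in which it was shown to be attractive. Then
$\ex^{-tH}\succeq0$ for all $t\ge0$. Moreover {\rm(\ref{corr})} is well defined and
nonnegative for polynomials $A_j\succeq0$, and Remark \ref{Ground} applies to them.
\end{Prop}
{\it Proof.} Let $\sN^2=1+\sum n_x^2$ for rotors, $\sN=1+\sum n_x$ for bosons with
$U_x>0$, and $\sN^2=1+\sum n_x$ for bosons with $U_x=0$. In a doubled system the
sums include both copies. The operator $\sN$ is diagonal in the labeling, and
some negative power of it is trace class. Every polynomial $A$ has a finite order
$d$, meaning that $\sN^kA\sN^{-k-d}$ is bounded for all $k\in\Z$.

Write $H=H_0+W$, where $H_0$ is the kinetic energy for rotors and the
number-conserving part for bosons. Then $H_0$ commutes with $\sN$,
$c\sN^2\le H_0+C\le C'\sN^2$ for some positive constants, and $W$ is symmetric of
order at most $1$. By the Kato--Rellich theorem \cite[Theorem X.12]{RS}, $H$ is
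self-adjoint on $\dom\sN^2$ and bounded below, and the finitely supported vectors
form a core.

Let $\psi\in\dom H$. If $\psi\in\dom\sN^{k+1}$ and $H\psi\in\dom\sN^k$, then
$H_0\psi\in\dom\sN^k$, so $\psi\in\dom\sN^{k+2}$. By induction
$\dom H^j=\dom\sN^{2j}$, and the graph norms are equivalent by the closed graph
theorem. Taking adjoints for negative powers, we find for all even integers $k,l$
that
\[
\sN^k\ex^{-tH}\sN^{-k}\ \text{ is bounded for }t\ge0,\qquad
\sN^k\ex^{-tH}\sN^{l}\ \text{ is trace class for }t>0 .
\]

The compression $H_F=P_FHP_F$ is attractive on the finite index set $F$. So
$P_F\ex^{-tH_F}\succeq0$ by Lemma \ref{Key}. As $F\uparrow I$, the $H_F$ are
uniformly bounded below and converge to $H$ on a core. Hence
$\ex^{-tH_F}\to\ex^{-tH}$ strongly \cite[Theorems VIII.25 and VIII.20]{RS}, and
$\ex^{-tH}\succeq0$.

Let $B_1,\dots,B_m$ be the factors inside the trace (\ref{corr}). One of them, say
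$B_r$, equals $\ex^{-tH}$ with $t>0$. Let $d_j$ be an even order of $B_j$, with
$d_j=0$ for the exponentials. Define $k_0,\dots,k_m$ by $k_0=k_m=0$ and
$k_j-k_{j-1}=d_j$ for $j\ne r$. The operators
$\tilde B_j=\sN^{k_{j-1}}B_j\sN^{-k_j}$ are bounded, and $\tilde B_r$ is trace class.
Their product is the closure of $B_1\cdots B_m$, defined on
$\bigcap_k\dom\sN^k$. Since $P_F$ commutes with $\sN$, Lemma \ref{Key} gives
\[
0\le\Tr\prod_jP_FB_jP_F=\Tr\prod_jP_F\tilde B_jP_F
\ \longrightarrow\ \Tr\prod_j\tilde B_j ,
\]
as in Theorem \ref{Main}. The same factorization shows that
$B_1\cdots B_{m-1}\ex^{-H}$ is bounded, which justifies the limit in Remark
\ref{Ground}. $\Box$

\end{document}
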